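\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\rot}{\operatorname{rot}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Lieb--Thirring inequalities by the heat flow]
{Lieb--Thirring inequalities on the sphere and on the torus
by the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ilyin's Lieb--Thirring inequality on the
sphere $\mathbb{S}^2$ and the torus $\mathbb{T}^2$. Each
eigenfunction is compared at the point $x$ with its heat flow at
time $1/V_-(x)$, and the results are summed by Bessel's inequality.
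A refinement of the argument lowers the constant to $27/(128\pi)$.
No numerical calculations are used.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Lieb and Thirring \cite{LT} showed that the negative eigenvalues
$\nu_j$ of the operator $-\Delta+V$ in $L_2(\mathbb{R}^n)$ obey
$$
\sum_j|\nu_j|\le \mathrm{L}_{1,n}\int V_-(x)^{1+n/2}dx,
\qquad V_-=\max(-V,0).
$$
Several direct proofs are now available, for example those of
Rumin \cite{R1}, \cite{R2}, of Nam \cite{Nam}, and of Seiringer and
Solovej \cite{SS}. For bounds on the constant see \cite{FHJN}. Its
sharp value for $n=1$ was recently found by Read and
Schulz \cite{RS}.

Let now $M$ be the unit sphere $\mathbb{S}^2$ or the flat torus
$\mathbb{T}^2=[0,2\pi]^2$. Let $\Pi$ be the orthogonal projection
onto functions with zero mean, and let $\dot H^1(M)=\Pi H^1(M)$.
We write $\mathrm{L}_1(M)$ for the best constant in the inequality
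\begin{equation}\label{LT}
\sum_{\nu_j\le0}|\nu_j|\le\mathrm{L}_1(M)\int_M V_-(x)^2dM
\end{equation}
for the eigenvalues of $-\Delta+\Pi(V\,\cdot)$ on functions with
zero mean. Its dual form, which is the one used for the
Navier--Stokes equations, reads
\begin{equation}\label{orth}
\int_M\rho(x)^2dM\le\mathrm{k}\sum_{j=1}^N\|\nabla\psi_j\|^2,
\qquad \rho=\sum_{j=1}^N|\psi_j|^2,
\end{equation}
where $\psi_j\in\dot H^1(M)$ are orthonormal in $L_2(M)$ and
$\mathrm{k}=4\mathrm{L}_1(M)$.

The main theorem of Ilyin's paper \cite[Theorem~2.1]{I} states that
$$
\mathrm{L}_1(\mathbb{S}^2)<\frac38,\qquad
\mathrm{L}_1(\mathbb{T}^2)<\frac38.
$$
It is proved there by the Birman--Schwinger principle, a trace
inequality for operators, and two estimates for series that are
partly checked on a computer. The simplest proof we know of is due
to Ilyin and Laptev \cite{IL} and follows Rumin's method. It writes
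$-\Delta$ as an integral of spectral projections, splits the family
$\{\psi_j\}$ at every energy $E$, bounds the density of the
high-energy part from below by $(\sqrt\rho-\sqrt{CE})_+^2$, and
integrates over $E$. This gives \eqref{orth}, from which \eqref{LT}
follows by duality. Ilyin, Laptev and Zelik \cite{ILZ} later used a
smooth splitting from \cite{FHJN} and further numerical estimates
of series to get $\mathrm{L}_1(M)\le3\pi/128=0.0736\dots$, the best
bound that we have found in the literature.

In section~\ref{S:Main} we prove Ilyin's theorem, with the constant
$1/4$, from the following observation. If $\psi$ is a normalized
eigenfunction with eigenvalue $\nu\le0$, then
\begin{equation}\label{key-intro}
|\nu|\le2\int_{\{V<0\}}V_-(x)\,
\bigl|(e^{t\Delta}\psi)(x)\bigr|^2\Big|_{t=1/V_-(x)}\,dM.
\end{equation}
This is the Cauchy--Schwarz inequality in the time variable, and
Bessel's inequality sums it over all eigenfunctions. Thus a single
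splitting at each point replaces the family of splittings indexed
by $E$. The argument needs no spectral projections, no lower bound
for a density, no optimization and no duality.

The ingredients have a history. The use of Bessel's inequality for
the smoothed part of an orthonormal family is taken from Rumin's
method, in the form given in \cite{ILZ}. Splitting at a scale that
depends on the point is Hedberg's device \cite{H}. For semigroups it
appears in the proof of Sobolev inequalities by Varopoulos \cite{V},
and heat decay serves a similar purpose in \cite{R1}. Heat kernel
bounds are also behind Lieb's method for counting eigenvalues (see
\cite{FLS}), but that method needs a positive kernel, and
$e^{t\Delta}\Pi$ does not have one. We have not found
\eqref{key-intro}, or the resulting proof, in earlier work.

In section~\ref{S:Improved} we refine the argument and obtain
$$
\mathrm{L}_1(M)\le\frac{27}{128\pi}=0.0671\dots\,,
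$$
together with the corresponding inequalities for vector fields.
This is $27/16$ times the semiclassical lower bound $1/(8\pi)$.
The two elementary estimates needed for the refinement are proved
in section~\ref{S:Aux}. Section~\ref{S:Main} does not depend on
them. The one- and three-dimensional results of \cite{I} are not
discussed here.

We end the introduction with notation. Let $\{y_k\}$ be the usual
orthonormal basis of $\Pi L_2(M)$, with $-\Delta y_k=\lambda_ky_k$.
On $\mathbb{T}^2$ it consists of the functions
$(2\pi)^{-1}e^{im\cdot x}$, $m\in\mathbb{Z}^2\setminus\{0\}$, with
eigenvalues $|m|^2$. On $\mathbb{S}^2$ it consists of the real
spherical harmonics $Y_n^l$, $n\ge1$, $1\le l\le2n+1$, with
eigenvalues $n(n+1)$. These satisfy the classical identity \cite{SW}
\begin{equation}\label{identity}
\sum_{l=1}^{2n+1}Y_n^l(x)^2=\frac{2n+1}{4\pi}.
\end{equation}
Hence, on both manifolds, the function
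\begin{equation}\label{p}
p(t):=\sum_ke^{-t\lambda_k}|y_k(x)|^2
=\frac1{|M|}\sum_ke^{-t\lambda_k},\qquad t>0,
\end{equation}
does not depend on $x$. Here $|M|$ is the area of $M$.

\section{The negative trace on the sphere and on the torus}
\label{S:Main}

Let $V\in L_2(M)$ be real. As in \cite{I}, the operator
$-\Delta+\Pi(V\,\cdot)$ is defined by the form
$$
Q_V(\psi)=\|\nabla\psi\|^2+\int_MV|\psi|^2dM,
\qquad\psi\in\dot H^1(M).
$$
Since $H^1(M)$ is compactly embedded in $L_4(M)$, this form is
closed and bounded below, and the spectrum is discrete.

\begin{theorem}\label{T:main}
Inequality \eqref{LT} holds on $M=\mathbb{S}^2$ and on
$M=\mathbb{T}^2$ with
$$
\mathrm{L}_1(M)\le\frac14<\frac38.
$$
\end{theorem}

\begin{proof}
Let $\psi_1,\dots,\psi_N$ be orthonormal eigenfunctions for the
eigenvalues $\nu_j\le0$. For $t>0$ consider the smooth functions
$$
u_j(t,x)=(e^{t\Delta}\psi_j)(x)
=\sum_ke^{-t\lambda_k}(\psi_j,y_k)\,y_k(x).
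$$
Parseval's identity and Bessel's inequality give, respectively,
\begin{gather}
\int_0^\infty\|\partial_tu_j\|^2dt
=\sum_k\frac{\lambda_k}2\,|(\psi_j,y_k)|^2
=\frac12\|\nabla\psi_j\|^2,\label{energy}\\
\sum_{j=1}^N|u_j(t,x)|^2\le p(2t).\label{Bessel}
\end{gather}
For \eqref{Bessel}, note that $u_j(t,x)$ is the scalar product of
$\psi_j$ with $\sum_ke^{-t\lambda_k}\overline{y_k(x)}\,y_k$, whose
squared norm is $p(2t)$.

By \eqref{energy}, $\partial_tu_j(\cdot,x)\in L_2(0,\infty)$ for
almost every $x$. So $u_j(t,x)$ has a limit as $t\to0$, and the
limit is $\psi_j(x)$ almost everywhere because $u_j\to\psi_j$ in
$L_2(M)$. For such $x$ and all $\tau>0$ we have
$\psi_j(x)=u_j(\tau,x)-\int_0^\tau\partial_tu_j(t,x)dt$, and the
Cauchy--Schwarz inequality yields
\begin{equation}\label{split}
|\psi_j(x)|^2\le2|u_j(\tau,x)|^2
+2\tau\int_0^\infty|\partial_tu_j(t,x)|^2dt.
\end{equation}
Put $W=V_-$ and $\Omega=\{W>0\}$. Take $\tau=1/W(x)$, multiply by
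$W(x)$ and integrate over $\Omega$. By \eqref{energy} the last term
contributes at most $\|\nabla\psi_j\|^2$, so that
$$
|\nu_j|=-Q_V(\psi_j)\le\int_MW|\psi_j|^2dM-\|\nabla\psi_j\|^2
\le2\int_\Omega W\,|u_j(1/W,x)|^2dM.
$$
Summing over $j$ and using \eqref{Bessel}, we arrive at
\begin{equation}\label{general}
\sum_{j=1}^N|\nu_j|\le2\int_\Omega W\,p(2/W)\,dM.
\end{equation}

To bound $p$, divide the $y_k$ into groups $n=1,2,\dots$. The $n$th
group consists of the $2n+1\le\pi n$ harmonics of degree $n$ on
$\mathbb{S}^2$, and of the $8n\le\pi^2n$ exponentials with
$\max(|m_1|,|m_2|)=n$ on $\mathbb{T}^2$. In both cases it has at
most $n|M|/4$ members, each with eigenvalue at least $n^2$. The
intervals $(n^2-n,n^2)$ are disjoint, and therefore
$$
p(t)\le\frac14\sum_{n=1}^\infty ne^{-tn^2}
\le\frac14\sum_{n=1}^\infty\int_{n^2-n}^{n^2}e^{-ts}ds\le\frac1{4t}.
$$
Hence the right-hand side of \eqref{general} is at most
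$\frac14\int_MW^2dM$.
\end{proof}

\begin{remark}
Proposition~\ref{P:heat} below gives $p(t)\le1/(4\pi t)$. With this
bound \eqref{general} yields $\mathrm{L}_1(M)\le1/(4\pi)$, which is
twice the semiclassical constant.
\end{remark}

\section{Improved constants and vector fields}\label{S:Improved}

A better constant results if \eqref{split} is replaced by an
inequality that uses all large times.

\begin{theorem}\label{T:improved}
On $M=\mathbb{S}^2$ and on $M=\mathbb{T}^2$ inequalities \eqref{LT}
and \eqref{orth} hold with
$$
\mathrm{L}_1(M)\le\frac{27}{128\pi},\qquad
\mathrm{k}\le\frac{27}{32\pi}.
$$
\end{theorem}

\begin{proof}
Let $\psi_1,\dots,\psi_N\in\dot H^1(M)$ be any orthonormal family,
and let $0\le W\in L_2(M)$. Define $u_j$ and $\Omega$ as before;
\eqref{energy} and \eqref{Bessel} remain valid. For almost every
$x\in\Omega$, Lemma~\ref{L:line} with $f=u_j(\cdot,x)$ and
$a=2/(3W(x))$ gives
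$$
W(x)|\psi_j(x)|^2\le2\int_0^\infty|\partial_tu_j(t,x)|^2dt
+\frac32\int_a^\infty|u_j(t,x)|^2\frac{dt}{t^2}.
$$
By \eqref{Bessel} and Proposition~\ref{P:heat}, the sum over $j$ of
the last term is at most
$$
\frac32\int_a^\infty\frac{dt}{8\pi t^3}=\frac3{32\pi a^2}
=\frac{27}{128\pi}W(x)^2.
$$
We integrate over $\Omega$ and use \eqref{energy}:
\begin{equation}\label{both}
\int_MW\rho\,dM\le\sum_{j=1}^N\|\nabla\psi_j\|^2
+\frac{27}{128\pi}\int_MW^2dM.
\end{equation}
Taking $W=V_-$ and the eigenfunctions for the $\psi_j$ gives
\eqref{LT}. Taking $W=\frac{64\pi}{27}\rho$ gives \eqref{orth}.
\end{proof}

We turn to tangent vector fields $\psi\in H^1(TM)$, assumed to have
zero mean if $M=\mathbb{T}^2$. Let $\mathbf{\Delta}$ be the
Laplace--de Rham operator. The form of $-\mathbf{\Delta}$ is
$$
D(\psi)=\|\rot\psi\|^2+\|\div\psi\|^2.
$$
Let $\mathrm{L}_1^{\mathrm{vec}}(M)$ be the best constant in
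\eqref{LT} for the operator with form $D(\psi)+\int_MV|\psi|^2dM$.

\begin{theorem}\label{T:vec}
We have $\mathrm{L}_1^{\mathrm{vec}}(M)\le27/(64\pi)$, and for every
orthonormal family of such fields
$$
\int_M\biggl(\sum_{j=1}^N|\psi_j|^2\biggr)^2dM
\le\frac{27}{16\pi}\sum_{j=1}^ND(\psi_j).
$$
If all the $\psi_j$ are divergence-free, or all are curl-free, then
$27/(16\pi)$ may be replaced by $27/(32\pi)$.
\end{theorem}

\begin{proof}
Let $v_k=\lambda_k^{-1/2}\nabla y_k$, and let $w_k$ be $v_k$ turned
through a right angle. By the Hodge decomposition these fields
together form an orthonormal eigenbasis of $-\mathbf{\Delta}$, with
eigenvalues $\lambda_k$. The $v_k$ span the curl-free fields and the
$w_k$ span the divergence-free ones. Moreover,
$$
\sum_ke^{-t\lambda_k}|v_k(x)|^2=\sum_ke^{-t\lambda_k}|w_k(x)|^2=p(t).
$$
On $\mathbb{T}^2$ this holds because $|v_k|=1/(2\pi)$. On
$\mathbb{S}^2$ it holds because applying $\Delta$ to
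\eqref{identity} gives $\sum_l|\nabla Y_n^l|^2=n(n+1)(2n+1)/(4\pi)$.

For $u_j=e^{t\mathbf{\Delta}}\psi_j$, identity \eqref{energy} holds
with $D(\psi_j)$ in place of $\|\nabla\psi_j\|^2$. Apply Bessel's
inequality to the two components of $u_j(t,x)$ in an orthonormal
frame at $x$. This gives \eqref{Bessel} with $2p(2t)$ on the right,
or with $p(2t)$ if only one of the systems $\{v_k\}$, $\{w_k\}$ is
involved. The proof of Theorem~\ref{T:improved} now applies, with
the constant in \eqref{both} doubled in the first case (so that we
take $W=\frac{32\pi}{27}\rho$) and unchanged in the second.
\end{proof}

\section{Auxiliary inequalities}\label{S:Aux}

Both estimates below are obtained by standard methods.

\begin{proposition}\label{P:heat}
On $\mathbb{S}^2$ and on $\mathbb{T}^2$ we have $p(t)\le1/(4\pi t)$
for all $t>0$.
\end{proposition}

\begin{proof}
The interval $[n^2-\frac12,(n+1)^2-\frac12]$ has length $2n+1$ and
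midpoint $n(n+1)$. Since $e^{-ts}$ is convex in $s$, on the sphere
$$
4\pi p(t)=\sum_{n=1}^\infty(2n+1)e^{-tn(n+1)}
\le\int_{1/2}^\infty e^{-ts}ds<\frac1t.
$$

On the torus $4\pi^2p(t)=\theta(t)^2-1$, where
$\theta(t)=\sum_{n\in\mathbb{Z}}e^{-tn^2}$, so the claim is that
$\theta(t)^2\le1+\pi/t$. For $t\ge\pi$ we use
$\theta(t)\le\sum_{n\in\mathbb{Z}}e^{-t|n|}=\coth(t/2)$ and get
$$
\theta(t)^2\le1+\frac1{\sinh^2(t/2)}\le1+\frac4{t^2}\le1+\frac\pi t.
$$
For $t<\pi$, Jacobi's identity
$\theta(t)=\sqrt{\pi/t}\,\theta(\pi^2/t)$ (the Poisson summation
formula for a Gaussian \cite{SW}) and the case just treated give
$\theta(t)^2\le(\pi/t)(1+t/\pi)=1+\pi/t$.
\end{proof}

\begin{lemma}\label{L:line}
Let $f\colon[0,\infty)\to\mathbb{C}^d$ be bounded and locally
absolutely continuous. Then for every $a>0$
$$
\frac{|f(0)|^2}{3a}\le\int_0^\infty|f'(t)|^2dt
+\frac34\int_a^\infty|f(t)|^2\frac{dt}{t^2}.
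$$
\end{lemma}

\begin{proof}
We complete a square, as in the usual proof of Hardy's inequality.
Let $g(t)=1/(3a-t)$ for $t\le a$ and $g(t)=1/(2t)$ for $t\ge a$.
This function is continuous, and $g^2-g'$ equals $0$ for $t<a$ and
$3/(4t^2)$ for $t>a$. It remains to integrate over $(0,\infty)$ the
inequality
$$
-\bigl(g|f|^2\bigr)'=-g'|f|^2-2g\Re\langle f,f'\rangle
\le|f'|^2+(g^2-g')|f|^2
$$
and to note that $g|f|^2\to0$ at infinity.
\end{proof}

\end{document}
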